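\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\begin{document}

\title{Charge frustration and three-phase coexistence in amphiphilic mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charge-frustrated Ising model of oil, water and surfactant, with its charge fixed by stoichiometry, is proved to have three-phase coexistence at all sufficiently low temperatures, provided the surfactant is long enough. A water-rich and an oil-rich phase coexist with a surfactant-rich middle phase, which is microphase separated on the scale of the surfactant length. No mean field or Debye--H\"uckel approximation is made. The proof uses a pointwise bound on the error of Poisson--Boltzmann theory, which holds at any coupling and in any volume.
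\end{abstract}

\section{Introduction}

A surfactant added to oil and water can dissolve in the two liquids, or it can assemble a third phase that takes up large amounts of both. This middle phase looks uniform to the eye, but it consists of oil and water domains much larger than a solvent molecule. Its coexistence with excess oil and excess water is the most characteristic feature of amphiphilic phase diagrams \cite{gs}. A molecular theory should account for the domains and for the coexistence with one Hamiltonian.

Charge frustration accounts for the domains. Heads and tails are bonded, so their densities cannot differ over distances much longer than a molecule. The same is true of the positive and negative ions of an electrolyte, and one may trade the bonds for a fictitious Coulomb force \cite{stil,wcs}.

The phase diagram is harder to obtain. Carraro \cite{car} pointed out that the spin 1/2 model left after averaging over the surfactant describes scattering data well, but misses three-phase coexistence. He proposed to retain the surfactant density and to integrate out the charge fluctuations in the Gaussian approximation.

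Here we retain all the variables and prove that the full model has three-phase coexistence, for low temperatures and long surfactants. We also determine, up to absolute constants, the surfactant content of each phase and the domain size of the middle phase. The model and the results are stated in Sec.~2. In Sec.~3 we bound the free energy that surfactant can gain from a droplet of any shape. The middle phase is obtained in Sec.~4. In Sec.~5 we control the charge fluctuations and obtain the two excess phases. Section~6 contains our conclusions.

\section{Charge frustration in ternary mixtures}

Stillinger \cite{stil} derived the Coulomb interaction from the intramolecular structure factor, and Wu, Chandler and Smit \cite{wcs} put it on a lattice. Each site $x$ of a cube $\Lambda\subset\ZZ^3$ has a spin $s_x=\pm1$ (polar or hydrophobic) and a tag $t_x=0,1$ (solvent or surfactant). Its charge is $q_x=s_xt_x$. Outside $\Lambda$ we set $s=1$, $t=0$. The Hamiltonian is
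\begin{equation}
\beta H=2K|\partial s|+\frac\gamma2(q,Gq). \label{H}
\end{equation}
Here $K=\beta J$, and $|\partial s|$ counts the unlike pairs of neighboring spins. The lattice Coulomb potential $G$ is the inverse of $(Lf)_x=6f_x-\sum_{y\sim x}f_y$ on $\ZZ^3$. It decays as $1/4\pi|x|$, and $G(0)=0.2527\ldots$ is given by Watson's integral.

Let $\rho$ be the number of surfactant molecules per site, so that the density of tags is $2\rho$. Let $\Delta^{(2)}$ be the mean square length parameter of a molecule. Stoichiometry fixes the charge $Q$ \cite{wcc,car}:
\begin{equation}
\gamma=\gamma(\rho)=4\pi\beta Q^2=\frac{3}{\rho\Delta^{(2)}}=\frac1{2\rho\lambda^2},
\qquad \lambda^2=\frac{\Delta^{(2)}}6. \label{charge}
\end{equation}
Thus the Debye length $\lambda$ is proportional to the surfactant length. The self energy included in (\ref{H}) is then a constant, $G(0)/2\lambda^2$ per site.

Let $Z=\sum_{s,t}e^{-\beta H}z^{\sum t_x}e^{h\sum s_x}$. Write $Z_0$ and $\av\cdot_0$ for the partition function and average of the Ising model without tags or field. The functions $|\Lambda|^{-1}\log(Z/Z_0)$ are locally bounded and convex in $(\log z,h,\gamma)$, so they converge along a subsequence of growing cubes. Our results hold for every such limit $P(z,h,\gamma)$. The free energy of a phase with surfactant density $\rho\in(0,\frac12]$ and mean spin $m$ is
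\[
F(\rho,m)=\sup_{z,h}\,[\,2\rho\log z+hm-P(z,h,\gamma(\rho))\,].
\]
Each phase thus carries the charge that (\ref{charge}) assigns to its own density. Coexistence is defined by the common tangent plane to $F$. For a balanced mixture with surfactant chemical potential $2k_BT\log\zeta$, the coexisting phases are the maximizers of
\[
\Omega_\zeta(\rho,m)=2\rho\log\zeta-F(\rho,m).
\]
Since $P$ is even in $h$, the function $\Omega_\zeta$ is even and concave in $m$, and $\Omega_\zeta(\rho,0)$ may be computed at $h=0$. It is upper semicontinuous in $\rho$.

\begin{theorem}\label{main}
There are positive absolute constants $K_0,c,C$ with the following property. For every $K\ge K_0$ and $\lambda\ge\lambda_0(K)$ there is a $\zeta_*\in[cK/\lambda,K/\lambda]$ such that $\Omega_{\zeta_*}$ attains its maximum at three points
\[
(\rho_1,m_1),\qquad(\rho_1,-m_1),\qquad(\rho_2,0),
\]
with $m_1\ge1-e^{-K/2}$ and
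\begin{equation}
0.9\le\frac{\rho_1}{\zeta_*e^{-6K}}\le1.1,\qquad
\frac{cK}\lambda\le\rho_2\le\frac{CK}\lambda. \label{ranges}
\end{equation}
Every maximizer has its density in one of these two ranges. In the second range every maximizer has $|m|\le1-c$.
\end{theorem}

To describe the structure of the third phase, define the free energy of a probability measure $\omega$ on $(s,t)$, with entropy $S(\omega)$, by ${\cal F}(\omega)=\omega(\beta H)-S(\omega)+\log Z_0$. An equilibrium state of density $\rho$ is a sequence $\omega_\Lambda$ with tag density tending to $2\rho$ and ${\cal F}/|\Lambda|\to F(\rho,0)$, at charge $\gamma(\rho)$. Gibbs measures with suitably tuned $z$, or mixtures of two of them, give such sequences. Put
\[
d(r)=|\Lambda|^{-1}\sum_{x\in\Lambda}\omega_\Lambda(s_x\ne s_{x+r}).
\]
The function $1-2d(r)$ is the correlation measured by bulk contrast scattering.

\begin{theorem}\label{structure}
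In every equilibrium state of density $\rho_2$, for $\Lambda$ large,
\[
d(r)\le 3|r|_1/\lambda+9e^{-12K}\quad\hbox{for all }r\in\ZZ^3,
\]
while the average of $d(r)$ over $|r|_\infty\le\lceil C\lambda\rceil$ is at least $c$.
\end{theorem}

The middle phase is therefore nearly pure on scales much smaller than $\lambda$, and mixed on the scale $\lambda$.

To our knowledge, earlier results on the phases of this model come from approximations or simulations \cite{wcs,wcc,dc,far}. Rigorous low temperature phase diagrams exist for microemulsion models with finite range forces \cite{dm,klms}, but those methods do not cover the nonsummable kernel $G$. More is known when every site is charged \cite{gtv}. For the continuum version of that model, lamellae were recently proved to minimize the energy \cite{reg,cal}. That result concerns zero temperature, and the model has no oil-rich or water-rich phase, because neutrality fixes its composition. In (\ref{H}) the charges are mobile and their number varies, so the excess phases and the middle phase compete.

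Throughout, $K$ exceeds a large absolute constant, and then $\lambda$ is taken large. The letters $c,C$ denote absolute constants. The symbols $O$ and $o$ refer to $\lambda\to\infty$. They may depend on $K$, but not on $\Lambda$ or on any set or configuration. The exception is $o(|\Lambda|)$, which refers to the thermodynamic limit. For finite $V\subset\ZZ^3$, $\partial V$ is the set of edges leaving $V$, and $\epsilon_V$ equals $-1$ on $V$ and $+1$ elsewhere. We write $\|\nabla f\|^2$ for the sum of $(f_x-f_y)^2$ over all edges.

\section{Charge frustration in dilute mixtures}

In nearly pure water, a tail can sit on an isolated hydrophobic site or share a droplet with other tails. Droplets and extended layers both become favorable when $\zeta$ is of order $K/\lambda$. To show that the dilute solution ends abruptly, without a gradual accumulation of micelles, we must therefore keep track of numerical constants.

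We first separate droplets from thermal fluctuations. The faces dual to $\partial s$ split into connected closed surfaces, the Peierls contours \cite{fv}. Each contour $\Gamma$ bounds a set $V_\Gamma\subset\Lambda$, and $s=\prod_\Gamma\epsilon_{V_\Gamma}$. At most $C^n$ contours of area $n$ enclose a given site. Define
\[
p=\sum_{\Gamma:\,0\in V_\Gamma}e^{-2K|\Gamma|},\qquad p'=\frac{1-p}{1+e^{12K}},
\]
where the sum runs over all contours of $\ZZ^3$. Both $pe^{12K}$ and $p'e^{12K}$ tend to $1$ as $K\to\infty$.

Call $\Gamma$ small if $|\Gamma|\le(\log\lambda)^2$, and large otherwise. Let $V_s$ be the set bounded by all the large contours of $s$, and let $n_s$ be the sum of $|V_\Gamma|$ over the small ones. Then $s$ differs from $\epsilon_{V_s}$ at no more than $n_s$ sites.

\begin{lemma}\label{contours}
For $0\le\alpha=O(1/\lambda)$,
\[
|\Lambda|^{-1}\log\av{e^{1.8K|\partial V_s|+\alpha n_s}}_0\le\alpha p+o(1/\lambda).
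\]
\end{lemma}

\begin{proof}
The exponential changes each contour weight from $e^{-2K|\Gamma|}$ to $e^{-2K|\Gamma|}+u_\Gamma$. Large contours have $u_\Gamma\le e^{-0.2K|\Gamma|}$. Small ones have $u_\Gamma=(1+o(1))\alpha|V_\Gamma|e^{-2K|\Gamma|}$. Expand the product of weights and drop all compatibility conditions on the contours that carry $u_\Gamma$. The average is then at most $\exp\sum u_\Gamma$. Per site, the small contours contribute at most $(1+o(1))\alpha p$ to this sum, and the large ones $o(1/\lambda)$.
\end{proof}

Next we decompose an arbitrary domain into small pieces and a remainder whose boundary is not sparse.

\begin{lemma}\label{peel}
Let $0<\delta\le\frac14$ and let $r\ge1$ be an integer. Every finite $V$ is a symmetric difference $V'\triangle A_1\triangle\cdots\triangle A_n$, where each $A_i$ lies in a cube of side $2r+1$, so that $|A_i|\le r|\partial A_i|$, and
\[
|\partial V'|+(1-2\delta)\sum_i|\partial A_i|\le|\partial V|,\qquad
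|{\cal N}_r|\le C\delta^{-3}r|\partial V'|.
\]
Here ${\cal N}_r=\{x:D(x)\le r\}$, and $D(x)$ is the sup-norm distance from $x$ to the endpoints of the edges of $\partial V'$.
\end{lemma}

\begin{proof}
Let $B_j(x)$ be the cube of side $2j+1$ centered at $x$, with $0\le j\le r$. Let $A$ consist of its sites at which $\epsilon_V=\epsilon_V(x)$. Let $k$ count the edges from $A$ to sites of that same sign outside the cube. If $k\le\delta|\partial A|$, replace $V$ by $V\triangle A$. This lowers $|\partial V|$ by $|\partial A|-2k\ge(1-2\delta)|\partial A|$. Repeat until no such move is possible, and call the result $V'$.

For $V'$ and any $x$, the volumes $v_j=|A|$ satisfy $v_0=1$ and
\[
v_{j+1}-v_j\ge k>\delta|\partial A|\ge6\delta v_j^{2/3},
\]
by the lattice isoperimetric inequality. Induction gives $v_j\ge(1+\delta j)^3$. So if $D(x)=0$, the cube $B_{r+1}(x)$ contains at least $(\delta r)^3$ sites of each sign. By the Poincar\'e inequality it contains at least $c\delta^3r^2$ edges of $\partial V'$. A maximal disjoint family of these cubes has at most $C\delta^{-3}r^{-2}|\partial V'|$ members, and the concentric cubes $B_{3r+2}$ cover ${\cal N}_r$.
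\end{proof}

The free energy that the charges gain from a domain $V$ will be bounded by
\[
W(V)=\inf_w\Big\{\frac{\|\nabla w\|^2}{2\gamma}+z\sum_x\big(e^{-\epsilon_V(x)w_x}-e^{-M}\big)\Big\}.
\]
Here $M>0$ is a parameter, $|w|\le M$, and $w=M$ outside a finite set.

\begin{lemma}\label{drop}
Put $\alpha=ze^M$ and $\nu=(\alpha/2\gamma)^{1/2}$. There is an absolute constant $M_0\ge1$ such that, if $M\ge M_0$ and $\gamma\alpha\le1$, then
\[
W(V)\le1.05\,\nu\,|\partial V|\qquad\hbox{for every finite }V.
\]
\end{lemma}

\begin{proof}
We combine trial potentials by the min-sum rule familiar from coding theory,
\[
u\circ v={\rm sign}(uv)\min(|u|,|v|)=\tfrac12(|u+v|-|u-v|).
\]
It is odd in each argument, and its increments are at most the larger of the increments of $u$ and $v$ in absolute value. Also $u\circ v\ge\min(u,v)$. Hence, for $|u|,|v|\le M$,
\begin{equation}
\|\nabla(u\circ v)\|^2\le\|\nabla u\|^2+\|\nabla v\|^2,\qquad
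e^{-u\circ v}\le e^{-u}+e^{-v}-e^{-M}. \label{circ}
\end{equation}
It follows that $W(V_1\triangle V_2)\le W(V_1)+W(V_2)$.

Put $\xi=(\gamma\alpha)^{-1/2}\ge1$, so that $\alpha\xi=1/\gamma\xi=\sqrt2\,\nu$. Apply Lemma~\ref{peel} with $\delta=0.01$ and $r=\lceil M^3\xi\rceil$. For the remainder, take $w=\epsilon_{V'}M\min(1,D/r)$. This gives
\begin{equation}
W(V')\le C|{\cal N}_r|\Big(\frac{M^2}{\gamma r^2}+z\Big)
\le C\big(M^{-1}+M^3e^{-M}\big)\nu|\partial V'|. \label{rem}
\end{equation}

Now let $A$ be one of the pieces, regarded as a union of unit cubes in $\mathbb R^3$ with surface area $|\partial A|$. Let $y$ minimize the convex functional
\[
I(y)=\frac1{2\gamma}\int|\nabla y|^2+\alpha\int_Ae^{-y}
\]
among functions vanishing at infinity. Then $y\ge0$ and $-\nabla^2y=\gamma\sigma$, where $\sigma=\alpha1_Ae^{-y}$. Therefore
\[
I(y)=\int_A\sigma\Big(1-\log\frac\sigma\alpha\Big)
-\frac\gamma2\iint\frac{\sigma(x)\sigma(x')}{4\pi|x-x'|}.
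\]
Use polar coordinates for $x-x'$. The right side becomes an integral over straight lines, averaged over their direction, of
\begin{equation}
\int\sigma\Big(1-\log\frac\sigma\alpha\Big)d\tau
-\frac\gamma4\iint\sigma(\tau)\sigma(\tau')|\tau-\tau'|\,d\tau\,d\tau', \label{line}
\end{equation}
where $\tau$ is the length along the line. Dropping the pairs that lie in different chords of $A$ increases (\ref{line}).

On a single chord, let $k(\tau)$ be the running integral of $\sigma$, and let $N$ be its total. The second term of (\ref{line}) equals $-\int u\,d\tau$, with $u=\gamma k(N-k)/2$. Since $\sigma-\sigma\log(\sigma/u)\le u$, the chord contributes at most
\[
\int\sigma\log\frac\alpha u\,d\tau
=\int_0^N\log\frac{4\nu^2}{k(N-k)}\,dk
=2N\Big(1+\log\frac{2\nu}N\Big)\le4\nu.
\]
By the Cauchy--Crofton formula, the same integral over lines of the number of chords is $|\partial A|/4$. Thus $I(y)\le\nu|\partial A|$.

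Take $w=M-\min((y-\delta)_+,M)$ and average it over unit cubes. By Jensen's inequality, the lattice functional of the averages is at most the corresponding continuum functional of $w$. On $A$ we have $ze^{w}\le e^\delta\alpha e^{-y}+z$. Off $A$ we have $e^{-w}-e^{-M}\le1_{\{y>\delta\}}$. So
\[
W(A)\le e^\delta I(y)+z|A|+z|\{y>\delta\}|.
\]
The Sobolev inequality and $I(y)\le I(0)=\alpha|A|$ give
\[
|\{y>\delta\}|\le C(\gamma\alpha|A|)^3\le CM^{18}|A|.
\]
Moreover $z|A|\le zr|\partial A|\le CM^3e^{-M}\nu|\partial A|$. Hence
\[
W(A)\le(e^\delta+CM^{21}e^{-M})\,\nu|\partial A|.
\]
Add these bounds to (\ref{rem}), and note that $e^\delta/(1-2\delta)<1.04$.
\end{proof}

We now convert this into a bound on the free energy. For any finitely supported $\phi$, we have $\frac\gamma2(q,Gq)\ge(q,\phi)-\|\nabla\phi\|^2/2\gamma$. So, for each fixed $s$,
\begin{equation}
\sum_tz^{\sum t_x}e^{-\frac\gamma2(q,Gq)}
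\le\exp\Big(\frac{\|\nabla\phi\|^2}{2\gamma}+z\sum_{x\in\Lambda}e^{-s_x\phi_x}\Big). \label{dual}
\end{equation}

First take $\phi=\theta1_\Lambda$, whose gradient term is $o(|\Lambda|)$. This gives $P\le\max_\pm(\pm h+ze^{\mp\theta})$. Choose $ze^{\mp\theta}=2\rho/(1\pm m)$, and choose $h$ to make the two terms equal. We obtain
\begin{equation}
\Omega_\zeta(\rho,m)\le2\rho\Big[1+\log\frac{\zeta\sqrt{1-m^2}}{2\rho}\Big]. \label{easy}
\end{equation}

Next take $\phi=w1_\Lambda$, with $w$ a trial function for $W(V_s)$. After optimizing over $w$, the exponent in (\ref{dual}) is at most
\[
ze^{-M}|\Lambda|+W(V_s)+\alpha n_s+o(|\Lambda|).
\]
If the hypotheses of Lemmas \ref{contours} and \ref{drop} hold and $\nu\le1.7K$, it follows that
\[
P(z,0,\gamma)\le ze^{-M}+p\alpha+o(1/\lambda).
\]
Put $b=1.7K/\lambda$ and $\rho_\sharp=be^{-M_0}$. For $0<\rho\le\rho_\sharp$ and $\gamma=\gamma(\rho)$, choose $z$ and $M$ by
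\[
ze^{-M}=\rho,\qquad ze^M=\alpha=\min(\rho/p,\;b^2/\rho).
\]
Then $M\ge M_0$, $\gamma\alpha\le1/2p\lambda^2$, $\alpha\le b/\sqrt p$, and $\nu=\lambda\sqrt{\rho\alpha}\le1.7K$. All the hypotheses hold, and we find, uniformly in $\rho$,
\begin{equation}
\Omega_\zeta(\rho,0)\le o(1/\lambda)+
\begin{cases}
2\rho\,[1+\log(\zeta\sqrt p/\rho)], & \rho\le b\sqrt p,\\[2pt]
\rho\,[1-2\log(b/\zeta)]+pb^2/\rho, & b\sqrt p\le\rho\le\rho_\sharp.
\end{cases} \label{upper}
\end{equation}
The two expressions agree at $\rho=b\sqrt p$. Because $1.7>\sqrt e$, the second one decreases in $\rho$ whenever $\zeta\le K/\lambda$. This is the inequality that excludes a gas of micelles.

\section{Charge frustration in the middle phase}

We now show that layers become favorable before $\zeta$ reaches $K/\lambda$. Lower bounds on $P$ follow from the Gibbs variational principle,
\[
\log(Z/Z_0)\ge\omega\Big(\sum t_x\Big)\log z-{\cal F}(\omega)\qquad(h=0).
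\]
We use two trial states, both with $\rho,\gamma=O(1/\lambda)$. We also use the standard fact that, for large $K$, the truncated spin correlations in $\av\cdot_0$ are summable uniformly in $\Lambda$ \cite{fv}.

The first state is a homogeneous solution. Draw the spins from $\av\cdot_0$, and let $\pi_x^\pm$ be the probability that $s_x=\pm1$. Since $(1+e^{12K})^{-1}\le\pi_x^-\le p$, we have $\pi_x^+\pi_x^-\ge p'$. Given the spins, tag the sites independently, with probability $\rho/\pi_x^\pm$ when $s_x=\pm1$.

Each $q_x$ then has mean zero and variance $2\rho$. For $x\ne y$, the covariance of $q_x$ and $q_y$ is $O(\lambda^{-2})$ times that of $s_x$ and $s_y$. The Coulomb energy per site is therefore $O(\lambda^{-2})$. The entropy of the tag at $x$, given the spins, is $2\rho+\rho\log(\pi_x^+\pi_x^-/\rho^2)+O(\lambda^{-2})$. Hence, for every $z$,
\begin{equation}
P(z,0,\gamma)\ge2\rho\,[1+\log(z\sqrt{p'}/\rho)]-O(\lambda^{-2}). \label{hom}
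\end{equation}

The second state is layered. Draw spins from $\av\cdot_0$ and multiply them by a sign $\epsilon_x$ that alternates in slabs of even thickness $\ell$. This costs at most $2K/\ell$ per site in the limit. Tag the sites independently with probability $2\rho m_0/\av{s_x}_0$, where $m_0\le\av{s_x}_0$ is the spontaneous magnetization of the Ising model. This probability tends to $2\rho$ in the bulk, and the mean charge is exactly $2\rho m_0\epsilon_x$.

We place tags only in a whole number of periods, beginning and ending in the middle of a slab. The mean charge is then the divergence of a sawtooth field supported in $\Lambda$, with mean square $(2\rho m_0)^2(\ell^2+2)/12$. By Thomson's principle, the energy of this field bounds that of the mean charge. Fluctuations again contribute $O(\lambda^{-2})$. With $\gamma=\gamma(\rho)$ we get
\[
\Omega_\zeta(\rho,0)\ge2\rho\Big[1+\log\frac\zeta{2\rho}\Big]
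-\frac{\rho\ell^2}{12\lambda^2}-\frac{2K}\ell-O(\lambda^{-2}).
\]
Take $\zeta=K/\lambda$, $2\rho=\zeta/\sqrt e$ and $\ell=\sqrt{12}\,\lambda+O(1)$. Then
\begin{equation}
\sup_\rho\Omega_{K/\lambda}(\rho,0)\ge\Big(\frac1{\sqrt e}-\frac1{\sqrt3}\Big)\frac K\lambda-o(1/\lambda)
\ge0.02\,\frac K\lambda. \label{lam}
\end{equation}

These bounds force a jump in the surfactant density. Let $\rho_\sharp/2\le\zeta\le K/\lambda$. Let $\Omega_1(\zeta)$ and $\Omega_2(\zeta)$ be the suprema of $\Omega_\zeta(\rho,0)$ over $(0,\rho_\sharp]$ and over $[\rho_\sharp,\frac12]$. Both are Lipschitz functions of $\log\zeta$.

The explicit part of (\ref{upper}) rises to the value $2\zeta\sqrt p$ at $\rho=\zeta\sqrt p$, and falls afterwards. It is less than $0.999$ times this value outside the window
\begin{equation}
0.95\le\rho/\zeta\sqrt p\le1.05. \label{window}
\end{equation}
On the other hand, (\ref{hom}) with $\rho=\zeta\sqrt{p'}$ gives $\Omega_1\ge2\zeta\sqrt{p'}-o(1/\lambda)$. Since $p'/p$ is close to $1$, the supremum $\Omega_1$ is positive, and it is attained, only in the window (\ref{window}).

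At $\zeta=\rho_\sharp/2$, (\ref{easy}) gives $\Omega_2<0<\Omega_1$. At $\zeta=K/\lambda$ we have $\Omega_1\le3K\sqrt p/\lambda$, so (\ref{lam}) gives $\Omega_2>\Omega_1$. Thus $\Omega_1=\Omega_2>0$ at some $\zeta_*$ in between. Let $\rho_1$ and $\rho_2$ be maximizers in the two intervals.

By (\ref{easy}) and the positivity of the maximum, any maximizer $(\rho,m)$ obeys
\[
2\rho\le e\zeta_*\sqrt{1-m^2}.
\]
If $\rho\ge\rho_\sharp$, this gives $\rho\le CK/\lambda$ and $|m|\le1-c$. We have now proved all of Theorem~\ref{main} except that $(\rho_1,\pm m_1)$ are maximizers. Before turning to that, we establish the structure of the middle phase.

\begin{proof}[Proof of Theorem~\ref{structure}]
Write $\rho=\rho_2$ and $\zeta=\zeta_*$, so that $\zeta\le K/\lambda\le C\rho$. Averages refer to $\omega_\Lambda$. Let $E$ be the mean Coulomb energy. Let $R_s$ be the relative entropy of the spins with respect to $\av\cdot_0$. Let $R_t$ be the mean relative entropy of the tags, given the spins, with respect to independent tags of density $2\rho$. Then
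\[
{\cal F}=E+R_s+R_t+|\Lambda|\,[2\rho\log2\rho+(1-2\rho)\log(1-2\rho)]+o(|\Lambda|).
\]
We know that $\Omega_\zeta(\rho,0)>0$, and $2\rho[1+\log(\zeta/2\rho)]\le\zeta$. So, for large $\Lambda$, each of the nonnegative terms $E,R_s,R_t$ is at most $2\zeta|\Lambda|$.

The entropy inequality and Lemma~\ref{contours}, with $\alpha=K/p\lambda$, give
\[
1.8K\av{|\partial V_s|}+\alpha\av{n_s}\le R_s+(\alpha p+o(1/\lambda))|\Lambda|\le4K|\Lambda|/\lambda.
\]
At most $|r|_1|\partial V_s|+2n_s$ sites have $s_x\ne s_{x+r}$. This proves the upper bound on $d$.

For the lower bound, let $\bar s_x$ be the average of $s1_\Lambda$ over $B_R(x)$. It changes by at most $1/R$ along an edge. Also $\av{(q,Gq)}=2E/\gamma\le C\rho^2\lambda^2|\Lambda|$. By the Schwarz inequality,
\[
\av{(q,\bar s)}\le\av{(q,Gq)}^{1/2}\av{\|\nabla\bar s\|^2}^{1/2}\le C\rho|\Lambda|\,\lambda/R.
\]
Choose $R=\lceil C'\lambda\rceil$, with $C'$ absolute, so that this is at most $\rho|\Lambda|/2$. The variables $f_x=1-s_x\bar s_x\in[0,2]$ then satisfy $\av{\sum t_xf_x}\ge\rho|\Lambda|$ for large $\Lambda$. For $\theta>0$, the entropy inequality for the tags gives
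\[
\theta\rho|\Lambda|\le R_t+2\rho\sum_{x\in\Lambda}\av{e^{\theta f_x}-1}
\le2\zeta|\Lambda|+\rho e^{2\theta}\sum_{x\in\Lambda}\av{f_x}.
\]
Taking $\theta=1+2\zeta/\rho\le C$, we find $\sum\av{f_x}\ge c|\Lambda|$. Up to $o(|\Lambda|)$, this sum is $2|\Lambda|$ times the average of $d(r)$ over $|r|_\infty\le R$.
\end{proof}

\section{Charge frustration in the excess phases}

It remains to show that the dilute mixture separates into oil and water. Approximate free energies cannot show this, since they do not detect an exactly straight tie line. We need a Peierls argument. The difficulty is that erasing a contour reverses every charge inside it. We must show that the cost is proportional to the area of the contour, with no term proportional to its volume.

We first compare a general lattice Coulomb gas with Poisson--Boltzmann theory. Let the charges $q_x=0,\pm1$ have weights $1,a_x^\pm$, where $a_x^\pm\ge0$ vanish outside a finite set. Allow edge weights $\kappa_{xy}\in[0,1]$, by putting
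\[
(L_\kappa f)_x=\sum_{y\sim x}\big[\kappa_{xy}(f_x-f_y)+(1-\kappa_{xy})f_x\big].
\]
The random walk expansion shows that $G_\kappa=L_\kappa^{-1}$ satisfies $0\le G_\kappa\le G$ pointwise. Let $\Xi$ and $\av\cdot$ be the partition function and average for the energy $\frac\gamma2(q,G_\kappa q)$. The fluctuating potential is $\psi=\gamma G_\kappa q$.

The Poisson--Boltzmann approximation to $\log\Xi$ is
\[
\Phi=\min_\phi\Big\{\frac{(\phi,L_\kappa\phi)}{2\gamma}
+\sum_x\log(1+a_x^+e^{-\phi_x}+a_x^-e^{\phi_x})\Big\},
\]
where $\phi$ vanishes at infinity. The functional is strictly convex, and its minimizer solves
\[
(L_\kappa\phi)_x=\gamma\,\bar q_x(\phi_x),\qquad
\bar q_x(u)=\frac{a_x^+e^{-u}-a_x^-e^{u}}{1+a_x^+e^{-u}+a_x^-e^{u}}.
\]
Each $\bar q_x$ is nonincreasing, so the following comparison principle holds. If $L_\kappa v\ge\gamma\bar q(v)$ and $v$ has a positive limit at infinity, then $v\ge\phi$. Indeed, $f=(\phi-v)_+$ has finite support and $(f,L_\kappa f)\le(f,L_\kappa(\phi-v))\le0$.

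Screening and mean field limits for Coulomb gases are classical results at weak coupling \cite{bry,ken}. Thoma \cite{tho} used a maximum principle to bound densities in the one-component plasma. The next estimate also comes from a maximum principle. With two species it is two-sided, and it needs no regularity or charge symmetry of the activities.

\begin{theorem}\label{pb}
Suppose that $a_x^+a_x^-\le\frac12$ for all $x$. Then, for every $\gamma>0$ and every site $x$,
\[
\av{e^{\pm(\psi_x-\phi_x)}}\le e^\gamma.
\]
In particular, $|\av{\psi_x}-\phi_x|\le\gamma$ and $\av{(\psi_x-\phi_x)^2}\le2(e^\gamma-1)$.
\end{theorem}

\begin{proof}
Let $v_x=-\log\av{e^{-\psi_x}}$, and let $E_x$ be the average reweighted by $e^{-\psi_x}$. Jensen's inequality gives $v_x-v_y\ge E_x(\psi_x-\psi_y)$ and $v_x\ge E_x\psi_x$. Therefore
\begin{equation}
(L_\kappa v)_x\ge E_x(L_\kappa\psi)_x=\gamma E_xq_x. \label{jensen}
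\end{equation}

To bound $E_xq_x$, put $g=\gamma G_\kappa(x,x)$, so that $7g/2\le\gamma$. Let $\mu_j$ be the mean of $e^{-j\psi_x}$ conditioned on $q_x=0$. Summing over the three values of $q_x$, we find
\[
E_xq_x=\frac{A-B}{1+A+B},\qquad
e^{-v_x}=\frac{\mu_1(1+A+B)}{1+e^{-g/2}(a_x^+\mu_1+a_x^-\mu_{-1})},
\]
where $A=a_x^+e^{-3g/2}\mu_2/\mu_1$ and $B=a_x^-e^{g/2}/\mu_1$.

Set $Y=\mu_1e^{-3g/2}$, $A_0=a_x^+Y$ and $B_0=a_x^-/Y$. Then $B\le B_0$, and $\mu_2\ge\mu_1^2$ gives $A\ge A_0$. Using also $\mu_{-1}\ge1/\mu_1$, we obtain
\[
e^{-v_x}\le e^{7g/2}YX,\qquad X=\frac{1+A+B_0}{1+A_0+B_0}\ge1.
\]
We claim that
\[
E_xq_x\ge\frac{A-B_0}{1+A+B_0}
\ge\frac{A_0X-B_0/X}{1+A_0X+B_0/X}\ge\bar q_x(v_x+\gamma).
\]
The outer inequalities follow from monotonicity. The middle one is equivalent to
\[
(X+2B_0)(1+A_0+B_0)-(1+2B_0)(1+A_0X+B_0/X)\ge0.
\]
The left side vanishes at $X=1$, and its derivative in $X$ is at least $1-2A_0B_0=1-2a_x^+a_x^-\ge0$. This proves the claim.

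By (\ref{jensen}), $v+\gamma$ is a supersolution, and it tends to $\gamma$ at infinity. So $v+\gamma\ge\phi$, which is the bound with the minus sign. Charge conjugation gives the other. The last two assertions follow from Jensen's inequality and $\cosh u\ge1+u^2/2$.
\end{proof}

We return to the dilute phase and fix $\gamma=\gamma(\rho_1)$, which is of order $1/\lambda$. Let $z_1$ maximize $2\rho_1\log z-P(z,0,\gamma)$, and put $u=z_1\sqrt p/\rho_1$. By (\ref{upper}),
\[
P(z_1,0,\gamma)\le2\rho_1(1+\log u)+o(1/\lambda).
\]
Compare this with (\ref{hom}) at the same $\gamma$ and at densities $\theta\rho_1$, for $\theta=0.9$ and $1.1$. (These two bounds also show that $z_1$ exists.) We get $(\theta-1)(1+\log u)\le\theta\log\theta+10^{-3}$. Hence $z_1$ lies in the interval
\begin{equation}
0.9<z\sqrt p/\rho_1<1.1. \label{zrange}
\end{equation}
From now on $z$ is any number in this interval, and $e^M=2/\sqrt p$. By (\ref{window}), $\nu^2=\lambda^2\rho_1ze^M<(1.7K)^2$. Lemma~\ref{drop} gives
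\begin{equation}
W(V)\le1.8K|\partial V|. \label{W}
\end{equation}

Color the lattice as a checkerboard. Call the activities \emph{admissible} if they vanish off $\Lambda$, if $a_x^++a_x^-=z$ on $\Lambda$, and if $a_x^\pm\ge0.9pz$ on the even sites of $\Lambda$. This class is convex. It is preserved by the map $a\mapsto a^V$ that exchanges $a^+$ and $a^-$ on $V$.

For admissible activities and any $\kappa$, we have
\begin{equation}
|\phi|\le M. \label{apriori}
\end{equation}
To see this, put $\theta=\gamma ze^{-M}/3$. Let $v=M-\theta$ on the even sites of $\Lambda$, and $v=M$ elsewhere. An odd site of $\Lambda$ has at least three neighbors in $\Lambda$, so there $L_\kappa v\ge3\theta\ge\gamma\bar q(v)$. At an even site of $\Lambda$, $L_\kappa v\ge-6\theta$, whereas
\[
\gamma\bar q(v)\le-(0.9pe^{2M}-1-o(1))\,\gamma ze^{-M}=-(7.8-o(1))\,\theta.
\]
Off $\Lambda$, $L_\kappa v\ge0$. Thus $\phi\le v$ by comparison, and the lower bound follows by symmetry.

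The error $\log\Xi-\Phi$ is in general extensive. Reversing a domain, however, changes it only by a small surface term.

\begin{lemma}\label{flip}
Let ${\cal E}(a)=\log\Xi(a)-\Phi(a)$, with $\kappa\equiv1$. For admissible $a$ and every finite $V$,
\[
|{\cal E}(a^V)-{\cal E}(a)|\le O(\lambda^{-1/4})\,|\partial V|.
\]
\end{lemma}

\begin{proof}
For any $\kappa$, Theorem~\ref{pb} and (\ref{apriori}) give
\[
0\le\frac{\partial\log\Xi}{\partial a_x^\pm}\le\av{e^{\mp\psi_x}}\le e^{M+\gamma},\qquad
0\le\frac{\partial\Phi}{\partial a_x^\pm}\le e^M.
\]
So $\av{q_x^2}=O(1/\lambda)$, and an admissible change of the activities at one site changes $\cal E$ by $O(1/\lambda)$. Apply Lemma~\ref{peel} with $\delta=\frac14$ and $r=\lceil\sqrt\lambda\,\rceil$. Since $|V\triangle V'|\le2r|\partial V|$, replacing $V$ by $V'$ costs $O(\lambda^{-1/2})|\partial V|$.

Now give the edges of $\partial V'$ a common weight $\kappa\in[0,1]$, and all other edges weight $1$. At $\kappa=0$ the inside and outside of $V'$ decouple, so $a$ and $a^{V'}$ have the same $\Xi$ and the same $\Phi$. It therefore suffices to bound the change in $\cal E$ between $\kappa=0$ and $\kappa=1$, for arbitrary admissible activities.

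Put $\chi=(\psi-\phi)/\sqrt\gamma$. By Theorem~\ref{pb}, $|\av{\chi_x}|\le\sqrt\gamma$ and $\av{\chi_x^2}\le4$. Differentiating $G_\kappa$ and the minimum that defines $\Phi$, we find
\[
\frac{d\cal E}{d\kappa}=-\frac1\gamma\sum_{xy\in\partial V'}\big(\av{\psi_x\psi_y}-\phi_x\phi_y\big),
\]
and hence
\begin{equation}
\Big|\frac{d\cal E}{d\kappa}\Big|\le\sum_{xy\in\partial V'}
\Big(|\phi_x|+|\phi_y|+\tfrac12\av{\chi_x^2+\chi_y^2}\Big). \label{deriv}
\end{equation}

A weakened surface acts like a grounded conductor, so $\phi$ and $\chi$ are small on it. To quantify this, let $\eta=(1-D/r)_+$. For any function $f$,
\[
(1-\kappa)\sum_{xy\in\partial V'}(f_x^2+f_y^2)\le(\eta f,L_\kappa\eta f)
=(\eta^2f,L_\kappa f)+\sum_{xy}\kappa_{xy}f_xf_y(\eta_x-\eta_y)^2,
\]
where the last sum is over all edges.

For both $f=\phi$ and $f=\chi$, the root mean square of $f_x$ is $O(1)$. That of $(L_\kappa f)_x$ is $O(1/\lambda)$, because $L_\kappa\phi=\gamma\bar q(\phi)$ and $L_\kappa\chi=\sqrt\gamma\,(q-\bar q(\phi))$. The mean of the right side is therefore at most
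\[
|{\cal N}_r|\;O(\lambda^{-1}+r^{-2})=O(\lambda^{-1/2})|\partial V'|.
\]
For the $\phi$ terms in (\ref{deriv}), use the Schwarz inequality. For the $\chi$ terms, take the geometric mean with the bound $\av{\chi_x^2}\le4$. The result is
\[
|d{\cal E}/d\kappa|\le O(\lambda^{-1/4})(1-\kappa)^{-1/2}|\partial V'|.
\]
Integration over $\kappa$ completes the proof.
\end{proof}

The Poisson--Boltzmann part is controlled by $W$. Let $\phi$ be the minimizer for $a$, and let $w$ be a trial function for $W(V)$. Use $\phi\circ w$ as a trial function for $a^V$. By (\ref{apriori}) we may apply (\ref{circ}) to the pairs $(\pm\phi,\epsilon_Vw)$. Since $a_x^++a_x^-\le z$, this gives $\Phi(a^V)\le\Phi(a)+W(V)$. With (\ref{W}) and Lemma~\ref{flip}, we conclude that
\begin{equation}
\Xi(a^V)\le e^{1.9K|\partial V|}\,\Xi(a). \label{key}
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Consider the Gibbs measure of (\ref{H}) at $h=0$, with $z$ in (\ref{zrange}). Let $Z[V]$ be the partition function in which the charges are $\epsilon_Vst$ instead of $st$. Erasing a contour shows that
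\[
{\rm Prob}(\Gamma\hbox{ is a contour})\le e^{-2K|\Gamma|}\,Z[V_\Gamma]/Z.
\]

In $\av\cdot_0$, the even spins are independent given the odd spins. Each takes either sign with probability at least $(1+e^{12K})^{-1}\ge0.9p$. For $x\in\Lambda$, let $a_x^\pm$ be $z$ times the probability that $s_x=\pm1$, given the odd spins. These activities are admissible. Summing over the even spins at fixed charges gives the identities
\[
Z=Z_0\av{\Xi(a)}_0,\qquad Z[V]=Z_0\av{\Xi(a^V)}_0.
\]
By (\ref{key}), each contour has probability at most $e^{-0.1K|\Gamma|}$. Hence, for all $x$ and $\Lambda$,
\[
\av{s_x}\ge1-2\sum_{n\ge6}(Ce^{-0.1K})^n\ge m_1:=1-e^{-K/2}.
\]

Any limit point of the pair (tag density, mean spin) is a subgradient of $P$ in the variables $(\log z,h)$ at $h=0$. The set of subgradients is convex and symmetric in its second entry. So it contains $(n(z),\pm m_1)$, where $n(z)$ is the limiting tag density.

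Let $z$ tend to $z_1$ from each side. Then $n(z)$ tends to the one-sided derivatives of $P$ in $\log z$, and these bracket $2\rho_1$. Limits of subgradients are subgradients. By convexity, $(2\rho_1,\pm m_1)$ are therefore subgradients at $(\log z_1,0)$. This means that
\[
F(\rho_1,\pm m_1)=2\rho_1\log z_1-P(z_1,0,\gamma(\rho_1))=F(\rho_1,0).
\]
Thus $(\rho_1,\pm m_1)$ maximize $\Omega_{\zeta_*}$.
\end{proof}

\section{Conclusion}

The charge-frustrated Hamiltonian with the stoichiometric charge produces both mesoscopic domains and a three-phase triangle. No hydrogen bonding or bending term is needed. For low temperatures and long surfactants, the middle phase is richer in surfactant than the excess phases by a factor of order $e^{6K}$. Its domain size is of the order of the surfactant length. The linear scaling that Ref.~\cite{car} required of the Debye length thus holds for the domains themselves, with all fluctuations included.

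Two of the estimates are independent of this application. Theorem~\ref{pb} bounds the error of Poisson--Boltzmann theory pointwise, in an arbitrarily inhomogeneous lattice electrolyte. Lemma~\ref{drop} bounds the amount by which ions can lower the tension of an interface of any shape. Both may be useful for real ions that prefer opposite solvents \cite{ok}.

Several questions remain open. The layers of Sec.~4 served only as a trial state. We have not decided whether the middle phase is lamellar, otherwise ordered, or disordered, and we have not excluded that several such phases coexist at $\zeta_*$. We have not computed $K_0$ or $\lambda_0$, and the argument does not reach the critical temperature of the oil-water mixture. Finally, we have treated oil and water symmetrically. The shape of the experimental three-phase region depends on their asymmetry \cite{gs,car}, which remains to be included.

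\end{document}
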